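\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usetikzlibrary{fit}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\kds}{\textsc{$k$-Dominating Set}\xspace}
\newcommand{\ds}{\textsc{Dominating Set}\xspace}
\newcommand{\collapse}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}}\xspace}
\newcommand{\cF}{\mathcal F}

\title{Twin-width three and polynomial kernels:\\ a short lower bound for Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Kim, Reinald, Thomass\'e, and Watrigant proved that \kds has no polynomial kernel on graphs given with a 4-sequence, unless \collapse.
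We give a short, self-contained proof of their theorem by a cross-composition from \textsc{CNF-SAT}.
It needs no planar problem and no grid embedding.
The graphs that it produces have twin-width at most~3, which is the least possible value when the sequence is part of the input.
\end{abstract}

\section{Introduction}\label{sec:intro}

Call two disjoint vertex sets of a graph $G$ \emph{homogeneous} if $G$ has either all the possible edges between them or none.
A \emph{$d$-sequence} of $G$ starts from the partition of $V(G)$ into singletons and merges two parts at a time until one part remains, in such a way that no part is ever non-homogeneous to more than $d$ others.
The \emph{twin-width} of $G$ is the least $d$ for which such a sequence exists~\cite{tww1}.

The \kds problem asks whether a graph has a dominating set of size at most $k$, the parameter being $k$.
With a $d$-sequence at hand, it can be solved in time $2^{O_d(k)}|V(G)|$~\cite{tww3}.
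Bonnet, Kim, Reinald, Thomass\'e, and Watrigant~\cite{kernels} showed that a polynomial kernel is nonetheless unlikely, already for $d=4$.
Their proof first reduces \textsc{Planar 3-SAT} to instances of \ds whose gadgets are laid out on a so-called snaking grid.
It then stacks many such instances, and links them by half-graphs along a hamiltonian cycle added to that grid.
The bound of~4 comes from contracting the grid positions in a carefully chosen order.

Bonnet and Chang recently settled the classical complexity for smaller $d$.
They showed that \ds is polynomial-time solvable on graphs given with a 2-sequence~\cite{mim}, and NP-complete on graphs given with a 3-sequence~\cite{inducedminor}.
The latter reduction does not give a kernel lower bound: its graphs have no $K_{3,3}$ subgraph, and on such graphs \kds has a polynomial kernel~\cite{philip}.

\paragraph*{Our results.}
We give a simpler proof of the main theorem of~\cite{kernels}, which is the case $d=4$ of the following statement.

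\begin{theorem}\label{thm:main}
Let $d \geq 3$.
If \kds has a polynomial kernel on graphs of twin-width at most $d$, then \collapse.
This holds even if the kernel receives a $d$-sequence with its input.
\end{theorem}

To our knowledge the case $d=3$ is new.
For graphs given with a 2-sequence, the algorithm of~\cite{mim} yields a kernel of constant size.
Our proof relies on two outside facts only: the NP-hardness of \textsc{CNF-SAT}, and the general cross-composition theorem, which is also the one used in~\cite{kernels}.

Several ingredients come from earlier work.
Tagging instances with short identifiers is a technique of Dom, Lokshtanov, and Saurabh~\cite{dom}.
Merging two rows one column at a time, and forcing a choice with two twins, are both done in~\cite{kernels}.
Long rows attached to a common set of vertices appear in the twin-width~3 reductions of Bonnet and Chang~\cite{inducedminor}.
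Bonnet, Dumas, and Duron~\cite{mergewidth} propagate a choice along paths of co-matchings to prove W[1]-hardness in graphs of bounded low-radius merge-width.
What we add is a way of encoding the input solely by the number of rows and by which vertices have a twin, so that the contraction sequence can ignore the formulas.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$.
Graphs are finite, simple, and undirected.
A set $D \subseteq V(G)$ is \emph{dominating} if each vertex outside $D$ has a neighbor in $D$.
By \emph{twins} we mean two non-adjacent vertices with the same neighbors.

\subsection{Contraction sequences}

Merging two parts of a partition of $V(G)$ is called a \emph{contraction}.
The \emph{red graph} of the partition has the parts as vertices, and a \emph{red edge} between any two non-homogeneous parts.
In a $d$-sequence, every red graph thus has maximum degree at most $d$.
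Note that subsets of two homogeneous sets are homogeneous.
Contracting two twins creates no red edge, and has the same effect on the rest of the sequence as deleting one of them.

\subsection{Kernel lower bounds}

A \emph{polynomial kernel} maps in polynomial time each instance with parameter $k$ to an equivalent instance of size $k^{O(1)}$.
An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and splits the strings of length at most $N$ into $N^{O(1)}$ classes.
An \emph{OR-cross-composition} of a language $L$ into a parameterized problem $Q$ is a polynomial-time algorithm that receives strings $w_1,\ldots,w_t$ from one class of a fixed polynomial equivalence relation, and returns an instance of $Q$ such that
\begin{itemize}
\item its parameter is bounded by a polynomial in $\max_s |w_s|+\log t$, and
\item it is positive if and only if $w_s \in L$ for some $s \in [t]$.
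\end{itemize}

\begin{theorem}[Bodlaender, Jansen, and Kratsch~\cite{bjk}]\label{thm:bjk}
If an NP-hard language has an OR-cross-composition into $Q$, and $Q$ has a polynomial kernel, then \collapse.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the idea.
Section~\ref{sec:selection} rewrites a disjunction of formulas as a selection problem.
Section~\ref{sec:composition} turns that problem into a graph, bounds its twin-width, and proves Theorem~\ref{thm:main}.

\section{Outline of the composition}\label{sec:outline}

We take the disjunction of the $t$ instances before building any graph, when there is no twin-width to control.
The result is a small number of families of sets of literals, over a small number of variables.
The task is to select one set per family without using two opposite literals.
The families are large, so the budget $k$ must not depend on their size.

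In the graph, each set becomes a \emph{row} with one \emph{cell} for every literal, whether or not the set contains that literal.
The rows of a family form a \emph{block}.
A dominating set within the budget has to follow a single row through each block, and by doing so it dominates the other rows of the block.
It also picks a truth assignment, on literal vertices shared by all the blocks.

It remains to make the selected rows agree with the assignment.
We join each literal vertex to its cell in \emph{every} row, so that it gets no red edge while rows are being merged.
A cell consists of two twins if the set contains the literal, and of one vertex otherwise.
A vertex does not dominate its twin, so selecting a row forces exactly its literals into the assignment.
Twins are contracted at no cost, and two rows can then be zipped together with red degree~3.

\section{A tailored selection problem}\label{sec:selection}

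A set of literals is \emph{consistent} if it does not contain a variable and its negation.
We identify a truth assignment with the set of literals that it makes true.
Given families $\cF_1,\ldots,\cF_m$ of sets of literals, a \emph{consistent selection} is a choice of $T_1 \in \cF_1,\ldots,T_m \in \cF_m$ such that $T_1\cup\cdots\cup T_m$ is consistent.

\begin{lemma}\label{lem:selection}
Let $\varphi_1,\ldots,\varphi_t$ be CNF formulas on the same $n_0$ variables, each consisting of $m \geq 1$ non-empty clauses.
One can compute in polynomial time non-empty families $\cF_1,\ldots,\cF_m$ over $n=n_0+\lceil\log_2 t\rceil$ variables that have a consistent selection if and only if some $\varphi_s$ is satisfiable.
\end{lemma}

\begin{proof}
Take $t$ distinct assignments $Z_1,\ldots,Z_t$ of $\lceil\log_2 t\rceil$ new variables, and let
\[
\cF_i=\bigl\{Z_s\cup\{\lambda\} : s\in[t],\ \lambda \text{ is a literal of the $i$-th clause of } \varphi_s\bigr\}.
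\]
The set $Z_s\cup Z_{s'}$ is inconsistent when $s\neq s'$.
A consistent selection therefore amounts to a single index~$s$ and one literal from each clause of $\varphi_s$, no two of them opposite.
Such literals exist if and only if $\varphi_s$ is satisfiable.
\end{proof}

\section{OR-cross-composition}\label{sec:composition}

Let $\cF_1,\ldots,\cF_m$ be non-empty families of sets of literals over $n$ variables, with $m,n \geq 1$.
We name the two literals of the $j$-th variable $2j-1$ and $2j$, so that the literals are the elements of $[2n]$.

\medskip
\noindent\textbf{Construction.}
A \emph{row} is a pair $r=(i,T)$ with $i \in [m]$ and $T\in\cF_i$.
The rows with first coordinate~$i$ form \emph{block} $i$.
The graph $G$ has the following vertices; see Figure~\ref{fig:block}.
\begin{itemize}
\item For each $p\in[2n]$, a \emph{literal vertex} $h_p$.
\item For each row $r=(i,T)$ and each $p\in[2n]$, a \emph{cell} $X_{r,p}$, equal to $\{x_{r,p},x'_{r,p}\}$ if $p\in T$ and to $\{x_{r,p}\}$ otherwise.
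\item For each row $r$ and each $p\in[2n-1]$, a vertex $y_{r,p}$.
\item Two \emph{guards} for each bag, where the \emph{bags} are the pairwise disjoint sets
\[
H_j=\{h_{2j-1},h_{2j}\} \quad (j\in[n])
\qquad\text{and}\qquad
B_{i,p}=\bigcup_{r \text{ in block } i}X_{r,p} \quad (i\in[m],\ p\in[2n]).
\]
\end{itemize}
Its edges are exactly the following.
\begin{enumerate}
\item[(E1)] Two vertices of $B_{i,p}$ are adjacent when they lie in different cells.
\item[(E2)] For $r$ in block $i$, the vertex $y_{r,p}$ is adjacent to all of $(B_{i,p}\setminus X_{r,p})\cup X_{r,p+1}$.
\item[(E3)] The vertex $h_p$ is adjacent to all of $B_{1,p}\cup\cdots\cup B_{m,p}$.
\item[(E4)] Each guard is adjacent to all the vertices of its bag.
\end{enumerate}
The budget $k=(2m+1)n$ is the number of bags.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  v/.style={draw,circle,inner sep=0pt,minimum size=6pt},
  cell/.style={draw,rounded corners,minimum width=1cm,minimum height=.5cm},
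  bag/.style={draw,very thick,rounded corners,inner sep=6pt}]
  \foreach \i in {1,2,3}{
    \node[cell] (a\i) at (0,0.8*\i) {};
    \node[cell] (b\i) at (6,0.8*\i) {};
    \node[v] (y\i) at (3.5,0.8*\i) {};
    \draw (y\i) -- (b\i);
  }
  \foreach \i/\j in {1/2,1/3,2/1,2/3,3/1,3/2}{\draw (a\i.east) -- (y\j);}
  \foreach \x/\y in {0/0.8,0.2/1.6,0/2.4,6/0.8,5.8/2.4,6.2/2.4}{\node[v] at (\x,\y) {};}
  \node[v,fill] at (-0.2,1.6) {};
  \node[v,fill] at (6,1.6) {};
  \node[bag,fit=(a1)(a3)] (A) {};
  \node[bag,fit=(b1)(b3)] (B) {};
  \node[v,fill,label=left:{$h_p$}] (h1) at (0,3.5) {};
  \node[v,label=right:{$h_{p+1}$}] (h2) at (6,3.5) {};
  \draw (h1) -- (A.north);
  \draw (h2) -- (B.north);
  \node[v] (g1) at (-0.3,-0.3) {};
  \node[v] (g2) at (0.3,-0.3) {};
  \node[v] (g3) at (5.7,-0.3) {};
  \node[v] (g4) at (6.3,-0.3) {};
  \draw (g1) -- (A.south) -- (g2);
  \draw (g3) -- (B.south) -- (g4);
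  \node at (-1.5,1.6) {row $r$};
  \node at (-1.3,2.6) {$B_{i,p}$};
  \node at (7.5,2.6) {$B_{i,p+1}$};
  \node at (4,1.85) {$y_{r,p}$};
  \node at (-1.3,-0.3) {guards};
\end{tikzpicture}
\caption{Two consecutive bags of a block with three rows.
A line to a box stands for edges to all the vertices in the box, and the edges (E1) are omitted.
The black vertex of $B_{i,p}$ dominates neither $y_{r,p}$ nor its own twin.
The former forces the next choice to be in row $r$, and the latter forces $h_p$.}
\label{fig:block}
\end{figure}

\subsection{The construction has twin-width at most 3}

\begin{lemma}\label{lem:tww}
The graph $G$ has a 3-sequence, which can be computed in polynomial time.
\end{lemma}

\begin{proof}
We contract the twins, then merge the rows, and finish with one sweep.

\medskip
\noindent\textbf{Twins.}
Contract the two guards of each bag, and the two vertices of each cell of size two.
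These are pairs of twins, so we may proceed as if every cell $X_{r,p}$ were $\{x_{r,p}\}$ and every bag had a single guard.
Let $g_j$ be the guard of $H_j$.
We view the guards of $B_{i,1},\ldots,B_{i,2n}$ as the vertices $y_{r,1},\ldots,y_{r,2n}$ of one extra row $r$ of block $i$, which has no $x$-vertices.

For $p \in [2n]$, let \emph{column} $C_{2p-1}$ consist of all the vertices $x_{r,p}$, and column $C_{2p}$ of all the vertices $y_{r,p}$.
Apart from the $h_p$ and the $g_j$, every vertex now has a row and a column, and no two vertices share both.
From (E1)--(E4) we read off three properties.
\begin{enumerate}
\item[(a)] There is no edge between $C_q$ and $C_{q'}$ when $|q-q'|\geq 2$.
\item[(b)] Two vertices in distinct rows are adjacent if and only if their rows are in the same block and, for some $p$, one vertex is in $C_{2p-1}$ and the other is in $C_{2p-1}\cup C_{2p}$.
\item[(c)] Each of the singletons $\{h_p\}$ and $\{g_j\}$ is homogeneous to each column.
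\end{enumerate}

\noindent\textbf{Rows.}
We maintain a partition of the rows into \emph{groups}, starting with one group per row.
For a group~$I$, let $I_q$ be the set of vertices of $C_q$ whose row is in $I$.
The corresponding vertex partition consists of the non-empty sets $I_q$ and the singletons $\{h_p\}$ and $\{g_j\}$.
We merge two groups at a time: first within blocks, until each block is a group, and then arbitrarily, until one group is left.
At any time, two distinct groups either lie in a common block or meet no common block.
Hence, by~(b),
\begin{equation}
\text{$I_q$ and $J_{q'}$ are homogeneous for all distinct groups $I,J$ and all $q,q' \in [4n]$.}
\tag{$*$}\label{eq:hom}
\end{equation}

To merge groups $I$ and $J$ into $K=I\cup J$, contract $I_q$ with $J_q$ for $q=1,\ldots,4n$ in this order, doing nothing when one of the two sets is empty.
Consider the red graph after step $q$.
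By (c), the parts $\{h_p\}$ and $\{g_j\}$ are isolated.
By \eqref{eq:hom} for the groups after the merge, each red edge stays within $K$ or within one other group.
By \eqref{eq:hom} for the groups before the merge, no red edge joins a part $I_a$ to a part $J_b$.
So by (a), every red edge lies on a path $L_1L_2\cdots L_{4n}$ for a group $L\neq K$, or on one of the three paths
\[
K_qK_{q-1}\cdots K_1,\qquad K_qI_{q+1}\cdots I_{4n},\qquad K_qJ_{q+1}\cdots J_{4n}.
\]
All these paths are disjoint, except that the last three share their end $K_q$.
The red graph thus has maximum degree at most~3.

\medskip
\noindent\textbf{Sweep.}
The parts are now the columns and the singletons $\{h_p\}$ and $\{g_j\}$, and all the red edges lie on the path $C_1C_2\cdots C_{4n}$.
We grow one part $S$, starting from $C_1$, by absorbing the other parts one at a time.
For $j=1,\ldots,n$ in turn, we follow the first line of the table below.
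The second line lists the parts that can have an edge to $S$ at that point (ignore $C_{4n+1}$).
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{l|c|c|c|c|c|c|c}
\text{absorbed} & C_{4j-3} & h_{2j-1} & g_j & h_{2j} & C_{4j-2} & C_{4j-1} & C_{4j}\\ \hline
\text{adjacent} & h_{2j-1},\,C_{4j-2} & g_j,\,C_{4j-2} & h_{2j},\,C_{4j-2} & C_{4j-2},\,C_{4j-1} & C_{4j-1} & C_{4j} & C_{4j+1}
\end{array}
\]
So $S$ has at most two red neighbors, and every other part has at most two besides $S$.
\end{proof}

\subsection{Correctness}

We return to the graph $G$ as constructed, with its twins and without the extra rows.

\begin{lemma}\label{lem:correct}
The graph $G$ has a dominating set of size at most $k$ if and only if $\cF_1,\ldots,\cF_m$ have a consistent selection.
\end{lemma}

\begin{proof}
\textbf{From a selection to a dominating set.}
Let $T_1,\ldots,T_m$ be a consistent selection.
Extend $T_1\cup\cdots\cup T_m$ to a truth assignment $A$, let $r_i=(i,T_i)$, and set
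\[
D=\{h_p : p\in A\}\cup\{x_{r_i,p} : i\in[m],\ p\in[2n]\}.
\]
This set consists of one vertex from each bag, so it has size $k$ and dominates the guards.
Each $h_p$ is adjacent to $x_{r_1,p}$.
For a row $r\neq r_i$ of block $i$, the vertex $x_{r_i,p}$ dominates $X_{r,p}$ and, if $p<2n$, also $y_{r,p}$.
In row $r_i$, the vertex $y_{r_i,p}$ is adjacent to $x_{r_i,p+1}$.
Finally, $x'_{r_i,p}$ exists only if $p\in T_i\subseteq A$, in which case its neighbor $h_p$ is in $D$.

\medskip
\noindent\textbf{From a dominating set to a selection.}
Let $D$ be a dominating set of size at most $k$.
For each of the $k$ bags, $D$ contains a vertex of the bag or both of its guards.
Hence $D$ has exactly one vertex in each bag, and no other vertex.
In particular, $A=\{p : h_p\in D\}$ is consistent.

Fix $i \in [m]$, and let $r=(i,T_i)$ be the row of block $i$ such that $D$ meets $X_{r,1}$.
If $D$ meets $X_{r,p}$ and $p<2n$, then $D$ avoids $B_{i,p}\setminus X_{r,p}$, so it must meet $X_{r,p+1}$ in order to dominate $y_{r,p}$.
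By induction, $D$ meets every cell of row $r$.

Now let $p\in T_i$.
One of the two vertices of $X_{r,p}$ is not in $D$.
Its only neighbors that belong to a bag are $h_p$ and the vertices of $B_{i,p}\setminus X_{r,p}$.
As $D$ avoids the latter set, $h_p\in D$.
Therefore $T_i\subseteq A$ for every $i$, and $T_1,\ldots,T_m$ is a consistent selection.
\end{proof}

\begin{mainagain}
Let $d \geq 3$.
If \kds has a polynomial kernel on graphs of twin-width at most $d$, then \collapse.
This holds even if the kernel receives a $d$-sequence with its input.
\end{mainagain}

\begin{proof}
We compose from \textsc{CNF-SAT} on formulas with at least one clause and no empty clause, which is NP-hard~\cite{karp}.
Declare two such formulas equivalent if they have the same number of variables and the same number of clauses.
All the remaining strings form one more class, on which we output the negative instance with one vertex and $k=0$.
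This is a polynomial equivalence relation.

Let $\varphi_1,\ldots,\varphi_t$ have $n_0$ variables and $m$ clauses each.
Rename the variables so that all the formulas use the same ones, apply Lemma~\ref{lem:selection}, and build $(G,k)$ from the resulting families.
This takes polynomial time, since $G$ has $O(n\sum_i|\cF_i|)$ vertices.
The parameter
\[
k=(2m+1)\bigl(n_0+\lceil\log_2t\rceil\bigr)
\]
is polynomial in $\max_s|\varphi_s|+\log t$.
By Lemmas~\ref{lem:selection} and~\ref{lem:correct}, $(G,k)$ is positive if and only if some $\varphi_s$ is satisfiable.
Lemma~\ref{lem:tww} provides a 3-sequence of $G$, which is also a $d$-sequence.
We thus have an OR-cross-composition into \kds on graphs of twin-width at most $d$, with or without a $d$-sequence in the input, and Theorem~\ref{thm:bjk} applies.
\end{proof}

\end{document}
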